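\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thm-restate}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hh}{\hat h}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\title{A Lehmer Inequality for H\'enon Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lehmer problem for the canonical height of a H\'enon map over a number field. We consider maps of Frobenius type at one prime, such as $(x,y)\mapsto(y,y^2+b-ax)$ with $b$ an integer and $a$ a nonzero even integer. For these maps we show that a nonperiodic point of degree $D$ has canonical height at least $D^{-1/2-o(1)}$, and that the exponent $1/2$ is best possible. In particular, the Lehmer inequality $\hh\gg 1/D$ holds for them with no loss. The results also cover H\'enon's original map. As applications, we obtain a nearly optimal Bogomolov-type bound for curves defined over the ground field, and a lower bound for the degrees of the irreducible factors of certain dynamically defined polynomials.
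\end{abstract}

\section{Introduction}
Lehmer's problem asks whether a nonzero algebraic number of degree $D$, other than a root of unity, has height at least a constant times $1/D$. The dynamical Lehmer conjecture predicts the same for the canonical height of a rational function, with preperiodic points in place of roots of unity (see \cite[Conjecture 3.25]{Silverman} and \cite{Trends}). The question makes sense for any dynamical system that has a canonical height, and here we take it up for polynomial automorphisms of the plane. To our knowledge, no lower bound by a power of $1/D$ has been proved for any such automorphism.

By a \textit{H\'enon map} over a number field $K$ we mean a composition
$$f=H_t\circ\cdots\circ H_1,\qquad H_i(x,y)=(y,\,P_i(y)-a_ix),$$
where $a_i\in K^\times$ and $P_i\in K[y]$ has degree $d_i\geq 2$. Its degree is $d=d_1\cdots d_t$. Every polynomial automorphism of the plane with dynamical degree larger than $1$ is conjugate over $\bar K$ to such a map \cite{FM}. Kawaguchi \cite{Kaw06,Kaw13} attached to $f$ the canonical heights
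$$\hh^{\pm}(z)=\lim_{n\to\infty}d^{-n}h(f^{\pm n}(z)),\qquad \hh=\hh^++\hh^-,$$
each of which vanishes exactly at the periodic points. Our results require a congruence condition at a single prime.

\begin{definition}
Let $\pp$ be a prime of $K$ over the rational prime $p$. The map $f$ is \textit{of Frobenius type} at $\pp$ if, for every $i$, the degree $d_i$ is a power of $p$, the coefficients of $H_i$ are $\pp$-integral, and
$$a_i\equiv 0,\qquad P_i(y)\equiv u_iy^{d_i}+u_i' \pmod{\pp}$$
for some $u_i,u_i'$ with $u_i\not\equiv 0$.
\end{definition}

For instance, $(y,y^2+b-ax)$ is of Frobenius type at $2$ whenever $b$ is an integer and $a$ is a nonzero even integer. The inverse of H\'enon's original map \cite{Henon}, with parameters $1.4$ and $0.3$, is also of Frobenius type at $2$ in suitable coordinates.

Our main result bounds the height of a point in terms of the degree of any curve over $K$ that passes through it.

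\begin{restatable*}{theorem}{ThmCurve}\label{ThmCurve}
Let $f$ be a H\'enon map over $K$ which is of Frobenius type at some prime. There is a constant $c>0$ such that, if $z\in\bar K^2$ is not periodic and lies on a curve of degree $\delta$ defined over $K$, then
$$\hh(z)\geq \frac 1\delta\exp\left(-c(\log 3\delta)^{2/3}\right).$$
\end{restatable*}

A point of degree $D$ always lies on such a curve with $\delta\leq 3\sqrt D$. This answers the Lehmer question for maps of Frobenius type, in a stronger form.

\begin{restatable*}{corollary}{CorLehmer}\label{CorLehmer}
Let $f$ be a H\'enon map over $K$ which is of Frobenius type at some prime. There are constants $c,c'>0$ such that every nonperiodic $z\in\bar K^2$ of degree $D$ over $K$ satisfies
$$\hh(z)\ \geq\ \sqrt{\hh^+(z)\hh^-(z)}\ \geq\ \frac 1{\sqrt D}\exp\left(-c(\log 3D)^{2/3}\right)\ \geq\ \frac{c'}D.$$
\end{restatable*}

The exponent $1/2$ cannot be improved: every H\'enon map has nonperiodic points of arbitrarily large degree with $\hh(z)\ll D^{-1/2}$ (Proposition~\ref{PropSharp}). We do not know whether the exponential factor can be removed. The problem for H\'enon maps in general also remains open; for example, our method says nothing when the Jacobian is a unit.

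We give two applications. The first describes the small points on a curve, uniformly in the coefficients of the curve.

\begin{restatable*}{theorem}{ThmSmall}\label{ThmSmall}
Let $f$ be a H\'enon map over $K$ which is of Frobenius type at some prime. There are constants $c,c'>0$ such that the following hold for every curve $C$ of degree $\delta$ defined over $K$.
\begin{enumerate}[(a)]
\item At most $c\delta^2$ points of $C(\bar K)$ satisfy $\hh(z)<\delta^{-1}\exp(-c(\log 3\delta)^{2/3})$, and all of them are periodic.
\item Only finitely many points of $C(\bar K)$ satisfy $\hh(z)<c'/(\delta\log 3\delta)$.
\end{enumerate}
\end{restatable*}

The second concerns the polynomials, of degree $d^n$, whose roots describe the orbits that travel from one given line to another in $n$ steps.

\begin{restatable*}{theorem}{ThmFactors}\label{ThmFactors}
Let $f$ be a H\'enon map of degree $d$ over $K$ which is of Frobenius type at some prime, and let $\alpha,\alpha'\in K$. Write $Q_n(y)$ for the second coordinate of $f^n(\alpha,y)$. There is a constant $c$ such that, apart from a finite set of polynomials independent of $n$, every monic irreducible factor of $Q_n(y)-\alpha'$ over $K$ has degree at least $d^{\,n-cn^{2/3}}$.
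\end{restatable*}

\subsection{Prior work.}
Dobrowolski \cite{Dob} solved Lehmer's problem up to a power of $\log D$, using Frobenius congruences at many primes, and Cantor and Straus \cite{CS} recast his proof in terms of a determinant. In higher dimension the expected exponent is the reciprocal of the dimension, for points outside the special subvarieties. This was proved up to logarithms by Amoroso and David for tori \cite{AD99}, and by David and Hindry for abelian varieties with complex multiplication \cite{DH}. The idea of measuring a point by the least degree of a hypersurface through it comes from \cite{AD99}, and Theorem~\ref{ThmCurve} is modelled on the main theorem there. Theorem~\ref{ThmSmall}(b) is a counterpart of the bound for hypersurfaces in \cite{AD00}.

For dynamical systems that do not come from algebraic groups, polynomial bounds are recent. Habegger and Schmidt \cite{HS1,HS2} proved $\hh\gg D^{-2}$ for certain postcritically finite polynomials in one variable. The work closest to ours is that of Mello \cite{Mello}, who proved
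$$\hh\gg D^{-1}\exp(-c\sqrt{\log 3D})$$
for monic integral polynomials congruent to $x^{p^r}+b$ modulo $p$. As in \cite{Mello}, we work at one prime, use congruences whose modulus grows along the orbit, and evaluate a determinant at the conjugates of several consecutive iterates. The basis of polynomials in Lemma~\ref{LemBasis} is a two-sided version of one used by Baker and Rumely \cite{BR} and in \cite{HS2,Mello}.

In two variables there is no minimal polynomial or Vandermonde factorization to carry the congruences, so we estimate colengths of ideals instead. The conjugates of a point may also crowd onto a curve of low degree, which makes the determinant vanish. We handle that case separately, using the fact that a H\'enon map increases the degree of every curve exponentially.

For H\'enon maps themselves, Ingram \cite{Ingram} and Mello \cite{MelloHenon} proved lower bounds of a different kind, in which the field is fixed and the map varies. The question of which curves contain infinitely many periodic points is studied by Dujardin and Favre \cite{DF} and by Gauthier and Zhang \cite{GZ}.

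\subsection{Outline of the paper.}
Section 2 sets up coordinates along the orbit, proves the determinant inequality on which everything rests, and records two facts about plane curves. Section 3 applies that inequality twice, once when the degree of the point is much larger than $\delta^2$ and once when it is not, and then deduces the main theorem. Section 4 contains the two applications and the proof that the exponent is optimal. It ends with a criterion for quadratic maps, which we check for H\'enon's example.

\subsection{Notation.}
\begin{enumerate}[\indent--]
\item $f$ is a H\'enon map over $K$ of Frobenius type at $\pp$, unless we say otherwise,
\item $\OO$ is the local ring of $K$ at $\pp$, with uniformizer $\pi$ and residue field $k$,
\item $v$ is a fixed extension of the $\pp$-adic valuation to $\bar K$, with $v(\pi)=1$, and $|\beta|=\exp(-v(\beta))$,
\item $\|z\|=\max\{1,|x|,|y|\}$ for a point $z=(x,y)$,
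\item $h$ is the absolute logarithmic Weil height,
\item $|\cdot|_w$, for a place $w$ of a number field $K'$, extends a standard absolute value of $\Q$, and $n_w=[K'_w:\Q_w]/[K':\Q]$,
\item $\E$ is the mean over $\sigma\in\Gal(\bar K/K)$, so $\E\,\varphi(z^\sigma)$ is the average of $\varphi$ over the conjugates of $z$,
\item the \textit{degree} of a point $z$ is $[K(z):K]$,
\item the \textit{colength} of an $\OO$-submodule is the length of the quotient.
\end{enumerate}

Curves are reduced affine plane curves. A finite set of points is \textit{independent in degree $L$} if every $\bar K$-valued function on it is the restriction of a polynomial of degree at most $L$. In Sections 2 and 3, implied constants depend only on $f$, $K$ and $\pp$.

With $\kappa=(\log\#k)/[K:\Q]$, every nonzero $\beta$ in a finite extension of $K$ satisfies
\begin{equation}\label{eqnMean}
\sum_{w\mid\pp}n_w\log|\beta|_w=\kappa\,\E\log|\beta^\sigma|,\qquad \kappa\,\E\log^+|\beta^\sigma|\leq h(\beta).
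\end{equation}

We use the following results of Kawaguchi (\cite[Theorem A]{Kaw06} and \cite[Theorem B]{Kaw13}). The limits defining $\hh^\pm$ exist. Each of $\hh^+$ and $\hh^-$ vanishes exactly on the periodic points. Finally, $h\ll\hh+1$ and $\hh\ll h+1$. It is clear from the definition that the functions $\hh^\pm$ are Galois invariant and that $\hh^\pm\circ f=d^{\pm1}\hh^\pm$. In particular $\hh(f^n(z))\leq d^{|n|}\hh(z)$ for all $n\in\Z$.

\section{Preliminaries}

Extend $P_i$, $a_i$ and $d_i$ to all $i\in\Z$ with period $t$. Define polynomials $x_i\in K[x,y]$ by $x_0=x$, $x_1=y$ and
\begin{equation}\label{eqnRec}
x_{i+1}+a_ix_{i-1}=P_i(x_i)\qquad(i\in\Z).
\end{equation}
Then $f^n=(x_{nt},x_{nt+1})$ and $x_i\circ f=x_{i+t}$. For a point $z$ we write $z_i=x_i(z)$.

Let $\nu_i=\deg x_i$. By induction, $\nu_0=\nu_1=1$, $\nu_{i+1}=d_i\nu_i$ for $i\geq1$, and $\nu_{i-1}=d_i\nu_i$ for $i\leq 0$. The top-degree part of $x_i$ is a constant multiple of $y^{\nu_i}$ if $i\geq1$, and of $x^{\nu_i}$ if $i\leq 0$. Thus $\nu_{nt+1}=\nu_{-nt}=d^n$ for $n\geq0$, and $\deg f^n=d^{|n|}$ for all $n$. Note that $x_i\in\OO[x,y]$ for $i\geq0$, whereas negative indices require division by the $a_i$.

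\begin{lemma}\label{LemNormal}
After replacing $f$ by an iterate, $d$ is a power of $\#k$ and
$$x_{i+t}\equiv x_i^d \mod \pi\OO[x_{i-1},x_i]\qquad\text{for all }i\in\Z.$$
\end{lemma}
\begin{proof}
Since $\pi$ divides every $a_i$, the recurrence shows that $x_{i+t}$ is congruent to $P_{i+t-1}\circ\cdots\circ P_i(x_i)$. So we must arrange that all of these compositions reduce to $y^d$.

The reduction $\bar P_t\circ\cdots\circ\bar P_1$ has the form $uy^d+u'$. Pass to an iterate for which $d$ is a power of $\#k$. Then $y^d$ commutes with every polynomial over $k$. As the affine map $uy+u'$ has finite order, a further iterate has $\bar P_t\circ\cdots\circ\bar P_1=y^d$. Finally, if $G\circ\bar P_i=y^d$, then $\bar P_i\circ G\circ\bar P_i=\bar P_i(y)^d$, and hence $\bar P_i\circ G=y^d$. This gives the remaining cyclic rotations.
\end{proof}

Passing to an iterate changes neither the canonical heights nor the periodic points. Until the end of Section 4.1, we therefore assume that $f$ satisfies the conclusion of Lemma~\ref{LemNormal}.

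Let $A\subset K[x,y]$ be the $\OO$-algebra generated by all the $x_i$, and let $A_L$ be the set of its elements of degree at most $L$. A \textit{reduced monomial} is a finite product $\prod_ix_i^{\varepsilon_i}$ with $0\leq\varepsilon_i<d_i$.

\begin{lemma}\label{LemBasis}
The algebra $A$ has the following properties.
\begin{enumerate}[(a)]
\item The reduced monomials of degree at most $L$ form an $\OO$-basis of $A_L$, and a $K$-basis of the polynomials of degree at most $L$.
\item For every $g\in A$ we have $g\circ f\equiv g^d \mod\pi A$.
\item The ring $A/\pi A$ is an integral domain.
\end{enumerate}
\end{lemma}
\begin{proof}
The top-degree part of a reduced monomial is a constant multiple of $x^ry^{r'}$, where $r=\sum_{i\leq0}\varepsilon_i\nu_i$ and $r'=\sum_{i\geq1}\varepsilon_i\nu_i$. These are mixed radix expansions, so every pair $(r,r')$ of nonnegative integers occurs exactly once. This proves the statement over $K$. The leading coefficient of $P_i$ is a unit, so (\ref{eqnRec}) expresses $x_i^{d_i}$ as an $\OO$-linear combination of $x_{i+1}$, $x_{i-1}$ and lower powers of $x_i$. Each such substitution lowers the number of factors in a monomial. Hence the reduced monomials span $A$ over $\OO$, and (a) follows.

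Part (b) holds for the generators $x_i$ by Lemma~\ref{LemNormal}. It then holds for all $g$, because the $d$th power map is a $k$-algebra endomorphism of $A/\pi A$.

In $A/\pi A$ we have $\bar x_{i+1}=\bar P_i(\bar x_i)$, so this ring is the increasing union of the subrings $k[\bar x_{-n}]$. Each subring contains infinitely many reduced monomials, which are linearly independent by (a). Each is therefore a polynomial ring, which proves (c).
\end{proof}

Next we estimate the coordinates of an orbit. At $\pp$ we need a bound with no additive constant, and it comes from two direct consequences of (\ref{eqnRec}) and the ultrametric inequality:
\begin{align}
|z_{i-1}|\leq\max\{1,|z_i|\}\quad&\Longrightarrow\quad\log^+|z_{i+1}|=d_i\log^+|z_i|,\label{eqnForward}\\
|z_i|>\max\{1,|z_{i+1}|\}\quad&\Longrightarrow\quad\log|z_{i-1}|\geq 1+d_i\log|z_i|.\label{eqnBackward}
\end{align}
The hypothesis of (\ref{eqnForward}) passes from $i$ to $i+1$, and that of (\ref{eqnBackward}) passes from $i$ to $i-1$.

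Call a point $z$ \textit{good} if $|z_0|\leq\max\{1,|z_1|\}$. By (\ref{eqnForward}),
\begin{equation}\label{eqnGood}
z\text{ good}\quad\Longrightarrow\quad f(z)\text{ good and }\|f(z)\|=\|z\|^d.
\end{equation}
For an integer $L\geq1$ we also set
$$\mu_L(z)=\max_{g\in A_L}\log|g(z)|.$$
Since $A_L$ contains $1$, $x^L$ and $y^L$, we have $\mu_L(z)\geq L\log\|z\|\geq0$.

\begin{lemma}\label{LemSize}
For all $z\in\bar K^2$, $i\in\Z$ and $L\geq1$:
\begin{enumerate}[(a)]
\item $h(z_i)\ll\nu_i\hh(z)+1$,
\item $\E\log^+|z_i^\sigma|\ll\nu_i\hh(z)$,
\item the proportion of conjugates of $z$ that are not good is $O(\hh(z))$,
\item $\E\,\mu_L(z^\sigma)\ll L\hh(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $i=i_0+nt$ with $0\leq i_0<t$. Then $z_i=x_{i_0}(f^n(z))$, so
$$h(z_i)\ll h(f^n(z))+1\ll d^{|n|}\hh(z)+1.$$
Since $d^{|n|}\leq d\nu_i$, this proves (a).

At any point $z$, either (\ref{eqnForward}) applies at the index $i+1$ or (\ref{eqnBackward}) applies at the index $i$. In both cases, for every $n\geq 0$,
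$$d^n\log^+|z_i|\leq\log^+|z_{i+1+nt}|+\log^+|z_{i-nt}|.$$
Both $\nu_{i+1+nt}$ and $\nu_{i-nt}$ are at most $d^{n+1}\nu_i$. Averaging over the conjugates and using (\ref{eqnMean}) and (a), we obtain $\E\log^+|z_i^\sigma|\ll\nu_i\hh(z)+d^{-n}$. Letting $n$ tend to infinity gives (b).

A point that is not good has $\log|z_{-1}|\geq1$ by (\ref{eqnBackward}), so (c) follows from (b). Lemma~\ref{LemBasis}(a) gives $\mu_L(z)\leq\sum_{\nu_i\leq L}(d_i-1)\log^+|z_i|$. As $\sum_{\nu_i\leq L}\nu_i\leq4L$, part (d) also follows from (b).
\end{proof}

We can now prove our basic inequality. It says that a submodule of $A_L$ with small colength cannot take $\pp$-adically small values on a large independent set of points of small height. For a submodule $M\subseteq A_L$ of finite colength and a point $q$, put
$$v_M(q)=\min_{g\in M}v(g(q)).$$

\begin{proposition}\label{PropDet}
Let $L\geq 1$. Let $q_1,\dots,q_R\in\bar K^2$ be distinct points which are independent in degree $L$ and satisfy $\hh(q_r)\leq\eta$ for all $r$. If $M\subseteq A_L$ has finite colength at most $\lambda$, then
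$$\frac1R\sum_{r=1}^R\E\,v_M(q_r^\sigma)\leq\frac\lambda R+O(\log 3L+L\eta).$$
\end{proposition}
\begin{proof}
By independence and Lemma~\ref{LemBasis}(a), there are reduced monomials $B_1,\dots,B_R$ of degree at most $L$ such that $\Delta=\det(B_s(q_r))$ is nonzero. The intersection of $M$ with $\bigoplus_s\OO B_s$ has colength at most $\lambda$ in the latter module. If $g_1,\dots,g_R$ is a basis of this intersection, then $\det(g_s(q_r))=\theta\Delta$ for some $\theta\in\OO$ with $v(\theta)\leq\lambda$. Applying $\sigma$ and bounding the determinant row by row gives
\begin{equation}\label{eqnRows}
\sum_rv_M(q_r^\sigma)\leq\lambda+v(\Delta^\sigma).
\end{equation}

Now work in a number field containing $K$ and the coordinates of the $q_r$. At every place $w$,
$$\log|B_s(q_r)|_w\leq\sum_{\nu_i\leq L}(d_i-1)\log^+|x_i(q_r)|_w.$$
By (\ref{eqnMean}) and the product formula,
$$\kappa\,\E\,v(\Delta^\sigma)=\sum_{w\nmid\pp}n_w\log|\Delta|_w\leq\log R!+\sum_r\sum_{\nu_i\leq L}(d_i-1)h(x_i(q_r)).$$
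We have $R\leq(L+1)^2$, and only $O(\log3L)$ indices $i$ satisfy $\nu_i\leq L$. By Lemma~\ref{LemSize}(a), the right side is therefore $O(R(\log3L+L\eta))$. It remains to average (\ref{eqnRows}) over $\sigma$.
\end{proof}

The last two lemmas will supply independent sets of points. The first rests on a geometric form of an inequality of Kawaguchi \cite[Section 2]{Kaw06}, for which we include a direct proof.

\begin{lemma}\label{LemGrowth}
Let $C$ be a $K$-irreducible curve and let $\delta_n=\deg f^n(C)$. If $\delta_0\leq\delta_n$ for all $n\in\Z$, then $\delta_n\geq d^{|n|-2}\delta_0$ for all $n\in\Z$.
\end{lemma}
\begin{proof}
The geometric components of $C$ are conjugate, so we may replace $C$ by one of them. Fix a place at infinity of its function field. Put $\rho_i=-\ord(x_i)$ at this place, and $r_n=\max\{\rho_{nt},\rho_{nt+1}\}$. Since $f^n$ is an automorphism of the affine plane, $r_n$ is positive, and $\delta_n$ is the sum of $r_n$ over all the places at infinity.

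If $\rho_1\geq\rho_0$, then (\ref{eqnRec}) gives $\rho_{i+1}=d_i\rho_i$ for $i\geq1$, so $r_1=dr_0$. If $\rho_0\geq\rho_1$, then similarly $r_{-1}=dr_0$. In either case $r_0\leq dr_{\pm1}$, because $f^{\mp1}$ has degree $d$. Hence $r_1+r_{-1}\geq(d+1/d)r_0$. Summing over the places, and applying the result to $f^n(C)$, we get
$$\delta_{n+1}-\delta_n/d\ \geq\ d\,(\delta_n-\delta_{n-1}/d).$$
As $\delta_1-\delta_0/d\geq\delta_0/d$, it follows that $\delta_n\geq d^{n-2}\delta_0$ for $n\geq1$. The argument for negative $n$ is symmetric.
\end{proof}

We say that $C$ is \textit{minimal} if it satisfies the hypotheses of Lemma~\ref{LemGrowth}. For any $K$-irreducible curve $C$, some $C'=f^n(C)$ is minimal, and then $\deg C\geq d^{|n|-2}\deg C'$. So for $z\in C$ and $z'=f^n(z)$,
\begin{equation}\label{eqnShift}
\deg C'\leq\deg C,\qquad \hh(z')\deg C'\leq d^2\,\hh(z)\deg C.
\end{equation}

\begin{lemma}\label{LemInterp}
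Let $z$ be a nonperiodic point of degree $D$ on a $K$-irreducible curve of degree $\delta$. Let $Z$ be its set of conjugates, and put $s=2\delta+\lceil D/\delta\rceil$. For every $m\geq1$, the set
$$Z\cup f(Z)\cup\dots\cup f^{m-1}(Z)$$
has $mD$ elements and is independent in degree $sd^m$.
\end{lemma}
\begin{proof}
The sets $f^n(Z)$ have $D$ elements each. They are disjoint, because $\hh^+$ takes the nonzero value $d^n\hh^+(z)$ on $f^n(Z)$.

Let $F\in K[x,y]$ be an irreducible equation of the curve. The space of polynomials over $K$ of degree at most $s-\delta$, modulo multiples of $F$, has dimension
$$\sum_{i=s-2\delta+1}^{s-\delta}(i+1)>\delta(s-2\delta)\geq D.$$
So some $G\in K[x,y]$ of degree at most $s-\delta$ vanishes on $Z$ and is coprime to $F$. The homogenizations of $F$ and $G$ define a finite subscheme $\Gamma$ of $\mathbb P^2$ containing $Z$. The Koszul resolution shows that $H^1(\mathbb P^2,\mathcal I_\Gamma(n))=0$ for $n\geq\deg F+\deg G-2$. In particular, $Z$ is independent in degree $s-1$.

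For $\zeta\in Z$, let $g_\zeta$ be a polynomial of degree at most $s-1$ which is $1$ at $\zeta$ and $0$ on the rest of $Z$. Given $q\notin Z$, choose linear polynomials $l_\zeta$ with $l_\zeta(\zeta)=1$ and $l_\zeta(q)=0$. Then $1-\sum_\zeta g_\zeta l_\zeta$ vanishes on $Z$ but not at $q$. Thus for every point $q$, whether or not it is in $Z$, some polynomial of degree at most $s$ vanishes on $Z\setminus\{q\}$ but not at $q$.

Composing with $f^{-n}$ gives the same statement for $f^n(Z)$ in degree $sd^n$. The product of these polynomials over $0\leq n<m$ has degree at most $sd^m$, and it separates $q$ from all other points of the union.
\end{proof}

\section{Main Results}

Let $z$ be a point of degree $D$ on a minimal curve $C$ of degree $\delta$. We begin with the case where $D$ is much larger than $\delta^2$. The conjugates of $f^n(z)$ then lie on no curve of small degree, although modulo $\pp$ they still satisfy the equation of $C$. Powers of that equation provide the submodule needed in Proposition~\ref{PropDet}.

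\begin{proposition}\label{PropLarge}
There is a constant $c_1$ with the following property. If $C$ is a minimal curve of degree $\delta$ and $z\in C(\bar K)$ has degree $D>c_1(\delta\log3\delta)^2$, then
$$\hh(z)\gg\frac1{\delta\log3\delta}.$$
\end{proposition}
\begin{proof}
Put $T=\lceil\gamma\log3\delta\rceil$ and $L=4T\delta$, where $\gamma\geq 1$ is a large constant. The implied constants below do not depend on $\gamma$. Let $n$ be the least integer with $d^{n-2}>4T$, so that $d^n\leq4d^3T$. By Lemma~\ref{LemGrowth},
$$L<\deg f^n(C)\leq4d^3T\delta.$$
Once $\gamma$ is fixed, we choose $c_1$ so that the hypothesis implies $D>16d^3T^2\delta^2$. Then $D>L\deg f^n(C)$.

Let $Z$ be the set of conjugates of $z$. By B\'ezout's theorem, a polynomial over $K$ of degree at most $L$ which vanishes on $f^n(Z)$ is divisible by the irreducible equation of $f^n(C)$, and so it is zero. The same then holds over $\bar K$, since $f^n(Z)$ is Galois stable. Thus $f^n(Z)$ contains $R=(L+1)(L+2)/2$ points which are independent in degree $L$.

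Scale the equation $F$ of $C$ so that $F\in A_\delta$ and $F\notin\pi A$, and set
$$M=F^TA_{3T\delta}+\pi^TA_L.$$
By Lemma~\ref{LemBasis}(c), the quotient $A_L/F^TA_{3T\delta}$ is torsion free. The rank of $A_L$ is $R$ and the rank of $A_{3T\delta}$ is at least $9R/16$. So $M$ has colength at most $7TR/16$.

By Lemma~\ref{LemBasis}(b), we can write $F\circ f^n=F^{d^n}+\pi G$ with $G\in A_{d^n\delta}$. For $\zeta\in Z$ and $q=f^n(\zeta)$, this gives $F(q)=\pi G(\zeta)$. Therefore
$$v_M(q)\geq T-T\mu_{d^n\delta}(\zeta)-\mu_L(q).$$
By Lemma~\ref{LemSize}(d), the average of the right side over $Z$ is $T-O(Ld^n\hh(z))$. Proposition~\ref{PropDet} now yields
$$T\leq\frac7{16}T+O(\log3L)+O(Ld^n\hh(z)).$$
Since $\log3L=\log3\delta+\log4T$, we can fix $\gamma$ so large that the first error term is at most $T/16$. Then $T\ll Ld^n\hh(z)\ll T^2\delta\,\hh(z)$, which is the claim.
\end{proof}

When $D$ is smaller, we use the conjugates of many consecutive iterates at once. These become $\pp$-adically close to one another, and we need to express this in a way that does not depend on the ramification of $K(z)$. We work in homogeneous coordinates, so as to include good points that are not integral.

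Let $S=\OO[X,Y,W]$, let $S_\ell$ be its part of degree $\ell$, and lift $f$ to
$$\Phi=\left(W^dx_t(X/W,Y/W),\ W^dx_{t+1}(X/W,Y/W),\ W^d\right)\in S^3.$$
By Lemma~\ref{LemNormal} with $i=t$ and $i=t+1$, each coordinate of $\Phi\circ\Phi$ is congruent modulo $\pi$ to the $d$th power of the same coordinate of $\Phi$. Hence for every $G\in S$ there is a $G^*\in S$ with
\begin{equation}\label{eqnDelta}
G\circ\Phi\circ\Phi=(G\circ\Phi)^d+\pi G^*.
\end{equation}
The operation $G\mapsto G^*$ plays the role of a $\pi$-derivation in the sense of Buium \cite{Buium}. The next lemma adapts a familiar congruence between the ghost components of a Witt vector.

\begin{lemma}\label{LemWitt}
Let $j\geq1$, and let $(\xi_n)_{n\geq-j}$ be points of $\bar K^3$ with $v$-integral coordinates such that $\xi_{n+1}=\Phi(\xi_n)$. If $G\in S$ satisfies $v(G(\xi_n))\geq n+1$ for $0\leq n<j$, then $v(G(\xi_n))\geq j$ for all $n\geq j-1$.
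\end{lemma}
\begin{proof}
We use induction on $j$. For $n\geq0$, equation (\ref{eqnDelta}) gives
\begin{equation}\label{eqnGhost}
G(\xi_{n+1})=G(\xi_n)^d+\pi G^*(\xi_{n-1}).
\end{equation}
We claim that $v(G^*(\xi_{n-1}))\geq j-1$ for $n\geq j-1$. This is trivial if $j=1$. If $j\geq2$, then for $0\leq n<j-1$ equation (\ref{eqnGhost}) shows that
$$v(G^*(\xi_{n-1}))\geq\min\{n+2,\ d(n+1)\}-1=n+1.$$
The claim follows from the inductive hypothesis, applied to $G^*$ and the sequence $(\xi_{n-1})_{n\geq-(j-1)}$.

By assumption $v(G(\xi_{j-1}))\geq j$. The claim and (\ref{eqnGhost}) carry this inequality from each $n\geq j-1$ to $n+1$.
\end{proof}

This lemma will give an ideal of small colength whose elements have valuation at least $j$ along the orbit. It costs about $j$ iterations of $f$, which is too many if we need $j$ to be comparable to $\log D$. We therefore keep $j$ smaller and take a power of the ideal. The colength of that power is controlled by passing to leading terms, as in the proof of Lech's inequality \cite{Lech}.

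\begin{lemma}\label{LemPower}
Let $J\subseteq S$ be a homogeneous ideal such that $J\cap S_\ell$ has colength at most $\lambda$ in $S_\ell$ for every $\ell\geq 0$. Then $J^T\cap S_\ell$ has colength at most $3T^3\lambda$ for every $\ell\geq 0$ and $T\geq1$.
\end{lemma}
\begin{proof}
Order the monomials $\mathbf X^{\mathbf e}$ of $S$ lexicographically, where $\mathbf e\in\Z_{\geq0}^3$. Let $c_J(\mathbf e)$ be the least valuation of the coefficient of $\mathbf X^{\mathbf e}$ in a form in $J$ whose largest monomial is $\mathbf X^{\mathbf e}$. Filtering $S_\ell$ by largest monomial shows that the colength of $J\cap S_\ell$ is the sum of $c_J(\mathbf e)$ over all $\mathbf e$ of degree $\ell$. The same formula applies to $J^T$.

Write $\mathbf e=T\mathbf e'+\mathbf e''$, where the entries of $\mathbf e''$ lie between $0$ and $T-1$. The forms $\mathbf X^{\mathbf e''}G^T$ with $G\in J$ show that $c_{J^T}(\mathbf e)\leq Tc_J(\mathbf e')$. As $\mathbf e$ ranges over the exponents of degree $\ell$, the degree of $\mathbf e'$ takes at most three values, and each $\mathbf e'$ occurs at most $T^2$ times. Summing gives the lemma.
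\end{proof}

\begin{proposition}\label{PropOrbit}
There is a constant $c_2$ with the following property. If $z$ is a nonperiodic point of degree $D$ on a $K$-irreducible curve of degree $\delta$, and $s=2\delta+\lceil D/\delta\rceil$, then
$$\hh(z)\geq\frac1s\exp\left(-c_2(\log3s)^{2/3}\right).$$
\end{proposition}
\begin{proof}
Let $\gamma\geq 1$ be a large constant, on which the implied constants again do not depend, and set
$$T=\lceil\gamma(\log3s)^{1/3}\rceil,\qquad j=T^2,\qquad m=12T^2,\qquad L=sd^m.$$
It suffices to prove that
\begin{equation}\label{eqnGoal}
sd^{2m}\,\hh(z)\gg1.
\end{equation}
Let $N$ be the least integer with $d^N\geq L$. Let $Z$ be the set of conjugates of $z$, and let $Z'$ consist of those $\zeta\in Z$ for which $f^{-N-2j}(\zeta)$ is good. If $\#Z'<D/2$, then Lemma~\ref{LemSize}(c) gives $d^{N+2j}\hh(z)\gg1$, which implies (\ref{eqnGoal}). So we assume that $\#Z'\geq D/2$.

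\medskip
\textit{Step 1: lifting the orbits.} For each $\zeta\in Z'$, scale the vector $(f^{-N-2j}(\zeta),1)\in\bar K^3$ so that its largest coordinate has absolute value $1$. Call the result $\xi_{-j}(\zeta)$, and put $\xi_{n+1}(\zeta)=\Phi(\xi_n(\zeta))$. By (\ref{eqnGood}), for all $n\geq-j$ we have
\begin{equation}\label{eqnLift}
\xi_n(\zeta)=\theta_n\cdot(f^{n-N-j}(\zeta),1),\qquad|\theta_n|=\|f^{n-N-j}(\zeta)\|^{-1},
\end{equation}
for some $\theta_n\in\bar K^\times$ depending on $\zeta$. Let $J\subseteq S$ be the homogeneous ideal whose forms are those $G$ satisfying
$$v(G(\xi_n(\zeta)))\geq j\qquad\text{for all }\zeta\in Z'\text{ and }n\geq j-1.$$

\medskip
\textit{Step 2: the colength of $J$.} We claim that $J\cap S_\ell$ has colength at most $jD$ for every $\ell$. For $0\leq i\leq j$, let
$$U_i=\{G\in S_\ell:\ v(G(\xi_n(\zeta)))\geq n+1\text{ for all }\zeta\in Z'\text{ and }0\leq n<i\}.$$
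Then $U_0=S_\ell$, and $U_j\subseteq J$ by Lemma~\ref{LemWitt}. Suppose $i<j$. Every $G\in U_i$ satisfies $v(G(\xi_i(\zeta)))\geq i$; this is trivial for $i=0$, and otherwise it is Lemma~\ref{LemWitt} with $i$ in place of $j$. Hence $\pi U_i\subseteq U_{i+1}$.

Moreover, $U_{i+1}$ contains the kernel of the $\OO$-linear map
$$U_i\to K(z),\qquad G\mapsto G(f^{i-N-j}(z),1),$$
because a form over $K$ which vanishes at a point vanishes at all of its conjugates. The image of this map is a free $\OO$-module of rank at most $D$. So $U_i/U_{i+1}$ is generated by $D$ elements and killed by $\pi$, and the claim follows.

\medskip
\textit{Step 3: a submodule of $A_L$.} Every index $i$ with $\nu_i\leq L$ satisfies $i\geq-Nt$. By Lemma~\ref{LemBasis}(a), it follows that $g\circ f^N\in\OO[x,y]$ for all $g\in A_L$. This polynomial has degree at most $\ell=d^NL$, and we let $\tilde g\in S_\ell$ be its homogenization in degree $\ell$. Define
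$$M=\{g\in A_L:\ \tilde g\in J^T\}.$$
By Step 2 and Lemma~\ref{LemPower}, the colength of $M$ is at most $3T^3jD$.

Let $g\in M$, and let $q=f^n(\zeta)$ with $\zeta\in Z'$ and $n\geq0$. By (\ref{eqnLift}) and (\ref{eqnGood}),
$$\tilde g(\xi_{n+j}(\zeta))=\theta_{n+j}^{\,\ell}\,g(q),\qquad|\theta_{n+j}|^{-\ell}=\|f^{-N}(q)\|^{d^NL}=\|q\|^L.$$
Since $\tilde g\in J^T$, we conclude that
$$v_M(q)\geq jT-L\log\|q\|\geq jT-\mu_L(q).$$
For $\zeta\in Z\setminus Z'$ we have the trivial bound $v_M(q)\geq-\mu_L(q)$. Averaging with Lemma~\ref{LemSize}(d), we find that
$$\E\,v_M(q^\sigma)\geq\frac{jT}2-O(Ld^m\hh(z))\qquad\text{for all }q\in Z\cup\dots\cup f^{m-1}(Z).$$

\medskip
\textit{Step 4: conclusion.} By Lemma~\ref{LemInterp}, these $mD$ points are independent in degree $L$. Since $3T^3jD/(mD)=jT/4$, Proposition~\ref{PropDet} gives
$$\frac{jT}2\leq\frac{jT}4+O(\log3L)+O(Ld^m\hh(z)).$$
Here $jT=T^3$, while
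$$\log3L=\log3s+12T^2\log d\leq\left(\gamma^{-3}+12\gamma^{-1}\log d\right)T^3.$$
Fix $\gamma$ so large that the first error term is at most $T^3/8$. Then $Ld^m\hh(z)\gg T^3\geq1$, which is (\ref{eqnGoal}).
\end{proof}

Between them, the two propositions cover every value of $D$.

\ThmCurve
\begin{proof}
The asserted bound decreases with $\delta$, so we may replace the curve by a $K$-irreducible component through $z$. By (\ref{eqnShift}), we may also assume that the curve is minimal, at the cost of increasing $c$.

Let $D$ be the degree of $z$. If $D>c_1(\delta\log3\delta)^2$, we apply Proposition~\ref{PropLarge}. Otherwise $2\delta+\lceil D/\delta\rceil\ll\delta(\log3\delta)^2$, and we apply Proposition~\ref{PropOrbit}. In both cases, the constants and the powers of $\log3\delta$ are absorbed by the exponential factor.
\end{proof}

\CorLehmer
\begin{proof}
Only the middle inequality needs proof. Replacing $z$ by $f^n(z)$ changes neither $D$ nor $\hh^+(z)\hh^-(z)$, and it multiplies $\hh^+(z)/\hh^-(z)$ by $d^{2n}$. So we may assume that this ratio lies between $1/d$ and $d$. Then
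$$\hh(z)^2\leq(d+3)\,\hh^+(z)\hh^-(z).$$
The polynomials over $K$ of degree at most $\lceil\sqrt{2D}\rceil$ form a space of dimension greater than $D$, so a nonzero one vanishes at $z$. Thus Theorem~\ref{ThmCurve} applies with $\delta\leq3\sqrt D$.
\end{proof}

\section{Applications and Examples}
\subsection{Small points on curves.}
Theorem~\ref{ThmCurve} shows that the smallest points on a curve are periodic, so it remains to count those. We use the principle that a lift of Frobenius acts on its periodic points as a Galois automorphism, as Medvedev and Scanlon \cite{MS} and Xie \cite{Xie} do for endomorphisms.

\ThmSmall
\begin{proof}
Treating the components separately, we may assume that $C$ is $K$-irreducible.

Let $z\in C(\bar K)$ be periodic. By Lemma~\ref{LemSize}(b), all the $z_i$ are $v$-integral. Choose $\sigma\in\Gal(\bar K/K)$ which preserves $v$ and induces the $d$th power map on the residue field of $v$. The points $z'=z^\sigma$ and $z''=f(z)$ are periodic. By Lemma~\ref{LemNormal}, both $z'_i$ and $z''_i$ have the same residue as $z_i^d$. Hence $\rho=\max_i|z_i'-z_i''|$, a maximum over finitely many values, is less than $1$.

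For $v$-integral $\beta$ and $\beta'$, the congruence satisfied by $P_i$ gives
$$|P_i(\beta)-P_i(\beta')|\leq\max\left\{|\beta-\beta'|^{d_i},\ |\pi|\,|\beta-\beta'|\right\}.$$
By (\ref{eqnRec}), it follows that $\rho\leq\max\{\rho^2,|\pi|\rho\}$, and so $\rho=0$. Thus $f(z)=z^\sigma$, and $z$ lies on $C\cap f^{-1}(C)$. These two $K$-irreducible curves are distinct by Lemma~\ref{LemGrowth}, so they meet in at most $d\delta^2$ points. Together with Theorem~\ref{ThmCurve}, this proves (a).

For (b), we may assume by (\ref{eqnShift}) that $C$ is minimal. If $c'$ is small enough, Proposition~\ref{PropLarge} shows that the points in question have degree at most $c_1(\delta\log3\delta)^2$. They also have bounded height, so there are finitely many by Northcott's theorem.
\end{proof}

\subsection{Orbits joining two lines.}
Points of small height arise when both ends of a long orbit segment are prescribed. This construction needs no hypothesis on the reduction of $f$, and $f$ need not be normalized as in Lemma~\ref{LemNormal}. Fix $\alpha,\alpha'\in K$, on which implied constants may now depend, and put $Q_n(y)=x_{nt+1}(\alpha,y)$. This is the second coordinate of $f^n(\alpha,y)$, and it has degree $d^n$.

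\begin{proposition}\label{PropSharp}
Let $f$ be any H\'enon map over $K$. If $Q_n(\beta)=\alpha'$, then $z=(\alpha,\beta)$ satisfies $\hh^+(z)\ll d^{-n}$ and $\hh^-(z)\ll1$. Moreover, $f$ has nonperiodic points $q$ of arbitrarily large degree $D$ with $\hh(q)\ll D^{-1/2}$.
\end{proposition}
\begin{proof}
Since each $d_i$ is at least $2$, there are constants $r_w\geq1$, indexed by the places of $K$ and almost all equal to $1$, with the following property. If $|z_i|_w>r_w$ for some extension of $w$ to $\bar K$, then (\ref{eqnRec}) forces
$$\max\{|z_{i-1}|_w,|z_{i+1}|_w\}>|z_i|_w.$$
Our point has $z_0=\alpha$ and $z_{nt+1}=\alpha'$. By considering an index at which $|z_i|_w$ is largest, we obtain
$$|z_i|_w\leq\max\{r_w,|\alpha|_w,|\alpha'|_w\}\qquad(0\leq i\leq nt+1).$$
So $h(z)$ and $h(f^n(z))$ are bounded independently of $n$. This bounds $\hh^-(z)$ and $d^n\hh^+(z)$.

The same reasoning shows that the coordinates of a periodic point have absolute value at most $r_w$. Choose $\alpha$ with $|\alpha|_w>r_w$ for some $w$, so that $z$ is not periodic. For even $n$, the point $q=f^{n/2}(z)$ has degree $D\leq d^n$ and satisfies
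$$0<\hh(q)\ll d^{-n/2}\leq D^{-1/2}.$$
These positive heights tend to $0$, so the degrees are unbounded by Northcott's theorem.
\end{proof}

For a map of Frobenius type, such small heights are possible only at points whose degree is close to $d^n$.

\ThmFactors
\begin{proof}
By Theorem~\ref{ThmSmall}(a), the point $(\alpha,\beta)$ is periodic for only finitely many $\beta$. Their minimal polynomials form the exceptional set. Let $\beta$ be a root of any other irreducible factor, and let $D\leq d^n$ be its degree. Corollary~\ref{CorLehmer} and Proposition~\ref{PropSharp} give
$$\frac1D\exp\left(-O(n^{2/3})\right)\leq\hh^+(\alpha,\beta)\,\hh^-(\alpha,\beta)\ll d^{-n},$$
which is the required bound on $D$.
\end{proof}

\subsection{Quadratic H\'enon maps.}
The height $\hh$ is unchanged when $f$ is replaced by its inverse, and it is compatible with affine changes of coordinates. Also, a curve over $K$ is a curve over any finite extension of $K$. So Theorem~\ref{ThmCurve}, Corollary~\ref{CorLehmer} and Theorem~\ref{ThmSmall} hold as soon as $f$ or $f^{-1}$ is affinely conjugate over $\bar K$ to a map of Frobenius type. For the quadratic family
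$$f_{a,b}(x,y)=(y,\ y^2+b-ax),$$
this gives a simple criterion.

\begin{proposition}
Let $a\in K^\times$ and $b\in K$. Suppose that some place $w$ of $K$ over $2$ satisfies
$$|a|_w\neq1\qquad\text{and}\qquad|b|_w<4\max\{1,|a|_w\}^2.$$
Then the conclusions of Theorem~\ref{ThmCurve}, Corollary~\ref{CorLehmer} and Theorem~\ref{ThmSmall} hold for $f_{a,b}$.
\end{proposition}
\begin{proof}
The map $(x,y)\mapsto(y/a,x/a)$ conjugates $f_{a,b}^{-1}$ to $f_{1/a,\,b/a^2}$. So we may assume that $|a|_w<1$ and $|b|_w<4$. Let $\beta$ be a root of $\beta^2-(1+a)\beta+b=0$, and extend $w$ to $K(\beta)$. Either $|\beta|_w\leq1$ or $|\beta|_w^2=|b|_w$, so $|2\beta|_w<1$. Moving the fixed point $(\beta,\beta)$ to the origin turns $f_{a,b}$ into
$$(x,y)\mapsto(y,\ y^2+2\beta y-ax),$$
which is of Frobenius type at $w$.
\end{proof}

As an example, consider the map studied by H\'enon \cite{Henon},
$$(X,Y)\mapsto\left(1-\tfrac75X^2+Y,\ \tfrac3{10}X\right).$$
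In the coordinates $x=-\frac{14}3Y$ and $y=-\frac75X$, it becomes $f_{a,b}$ with $a=-\frac3{10}$ and $b=-\frac75$. Here $|a|_2=2$ and $|b|_2=1$, so the criterion applies. The nonperiodic algebraic points of H\'enon's map therefore satisfy $\hh(z)\geq[\Q(z):\Q]^{-1/2-o(1)}$, and the exponent $1/2$ is optimal.

\begin{thebibliography}{99}

\bibitem{AD99} F. Amoroso and S. David, \textit{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{AD00} F. Amoroso and S. David, \textit{Minoration de la hauteur normalis\'ee des hypersurfaces}, Acta Arith. \textbf{92} (2000), 339--366.

\bibitem{BR} M. Baker and R. Rumely, \textit{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem{Trends} R. Benedetto, P. Ingram, R. Jones, M. Manes, J. H. Silverman and T. J. Tucker, \textit{Current trends and open problems in arithmetic dynamics}, Bull. Amer. Math. Soc. \textbf{56} (2019), 611--685.

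\bibitem{Buium} A. Buium, \textit{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. \textbf{122} (1995), 309--340.

\bibitem{CS} D. G. Cantor and E. G. Straus, \textit{On a conjecture of D. H. Lehmer}, Acta Arith. \textbf{42} (1982), 97--100.

\bibitem{DH} S. David and M. Hindry, \textit{Minoration de la hauteur de N\'eron--Tate sur les vari\'et\'es ab\'eliennes de type C.M.}, J. Reine Angew. Math. \textbf{529} (2000), 1--74.

\bibitem{Dob} E. Dobrowolski, \textit{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{DF} R. Dujardin and C. Favre, \textit{The dynamical Manin--Mumford problem for plane polynomial automorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 3421--3465.

\bibitem{FM} S. Friedland and J. Milnor, \textit{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

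\bibitem{GZ} T. Gauthier and Y. Zhang, \textit{The dynamical Manin--Mumford conjecture for automorphisms of H\'enon type}, arXiv:2611.28843.

\bibitem{HS1} P. Habegger and H. Schmidt, \textit{Lower bounds for the canonical height of a unicritical polynomial and capacity}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{HS2} P. Habegger and H. Schmidt, \textit{Dynamical canonical heights and finite trees}, arXiv:2608.00774.

\bibitem{Henon} M. H\'enon, \textit{A two-dimensional mapping with a strange attractor}, Comm. Math. Phys. \textbf{50} (1976), 69--77.

\bibitem{Ingram} P. Ingram, \textit{Canonical heights for H\'enon maps}, Proc. Lond. Math. Soc. \textbf{108} (2014), 780--808.

\bibitem{Kaw06} S. Kawaguchi, \textit{Canonical height functions for affine plane automorphisms}, Math. Ann. \textbf{335} (2006), 285--310; arXiv:math/0405007.

\bibitem{Kaw13} S. Kawaguchi, \textit{Local and global canonical height functions for affine space regular automorphisms}, Algebra Number Theory \textbf{7} (2013), 1225--1252; arXiv:0909.3573.

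\bibitem{Lech} C. Lech, \textit{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{MS} A. Medvedev and T. Scanlon, \textit{Invariant varieties for polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014), 81--177.

\bibitem{MelloHenon} J. Mello, \textit{On lower bounds for canonical heights of the map $\phi(X,Y)=(Y,X+Y^D+b)$}, arXiv:2607.12668.

\bibitem{Mello} J. Mello, \textit{Dobrowolski-type lower bounds for canonical heights of polynomials of Frobenius type}, arXiv:2611.32713.

\bibitem{Silverman} J. H. Silverman, \textit{The Arithmetic of Dynamical Systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\bibitem{Xie} J. Xie, \textit{Algebraic dynamics of the lifts of Frobenius}, Algebra Number Theory \textbf{12} (2018), 1715--1748.

\end{thebibliography}

\end{document}
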